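\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dTV}{\mathrm{d_{TV}}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\rf}[2]{\langle #1\rangle_{#2}}

\title{\textbf{A short proof of the influence of the seed\\ in preferential attachment trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Curien, Duquesne, Kortchemski and Manolescu: linear preferential attachment trees grown from two different seeds, each with at least three vertices, stay at positive distance in total variation. We count embeddings of a fixed tree, weighted by rising factorials of the degrees. With these weights, the gap between the two expectations is given by an exact product formula for a well-chosen observable, and the second moment is controlled by the sum of the cubes of the degrees. The argument also covers affine and uniform attachment.
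\end{abstract}

\section{Introduction}

Preferential attachment is a standard model of a growing network, going back to Szyma\'nski \cite{Szy87} and to Barab\'asi \& Albert \cite{BA99}. Its linear version for trees is defined as follows. Let $S$ be a tree with $|S|\geq 2$ vertices, called the \emph{seed}, and put $T^{(S)}_{|S|}=S$. To pass from $T^{(S)}_n$ to $T^{(S)}_{n+1}$, pick a vertex $v$ with probability $\deg(v)/(2n-2)$ and attach a new leaf to it.

\paragraph{Influence of the seed.}
Suppose that only the isomorphism class of $T_n^{(S)}$ is observed. The information that it retains about the seed is measured by
$$ d(S_1,S_2)=\lim_{n\to\infty}\dTV\big(T_n^{(S_1)},T_n^{(S_2)}\big),$$
where $\dTV$ is the total variation distance between laws on isomorphism classes of trees. The limit exists because applying the same Markov kernel to two laws cannot increase their distance. Bubeck, Mossel \& R\'acz \cite{BMR15} showed that $d(S_1,S_2)>0$ for seeds with at least three vertices and different degree sequences. They conjectured the following statement, which was proved by Curien, Duquesne, Kortchemski \& Manolescu \cite[Theorem~1]{CDKM15}.

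\begin{theorem}\label{thm:metric}
On isomorphism classes of trees with at least three vertices, $d$ is a metric.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The scaling limits of looptrees, also obtained in \cite{CDKM15}, are a separate matter and are not considered here.

The proof in \cite{CDKM15} counts embeddings of a tree whose vertices carry integer labels, each embedding being weighted by \emph{falling} factorials of the degrees. The recurrence satisfied by these counts lowers the labels, and small labels produce logarithmic corrections. The corrections are cancelled by an inductive construction of martingales, whose $L^2$ norms are then bounded by analysing how two embeddings may overlap. Bubeck, Eldan, Mossel \& R\'acz \cite{BEMR17} adapted this scheme to uniform attachment. Marchand \& Manolescu \cite{MM20}, in the work closest to ours, treated affine attachment and replaced the martingales by a single observable with large labels. They separate its two expectations by means of a coupling of the two trees, and they bound its second moment through first moment asymptotics for all labels, small ones included.

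\paragraph{Rising factorials.}
We weight embeddings by \emph{rising} factorials instead. The recurrence then never lowers a label, and each of its lower order terms involves a tree with one vertex fewer. One can therefore work from start to finish with labels at least $3$. For such labels the second moment can be bounded crudely, by summing over all maps rather than over embeddings. The proof needs no martingale construction, coupling, logarithmic estimate or analysis of overlaps.

Several ingredients are borrowed. Weighted embedding counts, their one-step analysis, the passage from the seed to a minimal distinguishing tree and the concluding second moment argument all come from \cite{CDKM15}. The idea of using one observable with large labels is from \cite{MM20}. Identity \eqref{eq:fixed} below, for rising factorials of the degrees of \emph{fixed} vertices, underlies the martingales of M\'ori \cite{Mor05}, who also summed moments over the vertices to control the maximal degree. Our contribution is to put these weights inside the embedding counts, and to observe that the counts with large labels then form a closed system.

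\paragraph{Outline.}
Section~\ref{sec:influence} contains the whole proof of Theorem~\ref{thm:metric}. Section~\ref{sec:ext}, which is not needed for it, recovers the corresponding theorems of \cite{MM20} and \cite{BEMR17} in the same way.

\section{Influence of the seed}\label{sec:influence}

We fix $k\geq2$ and allow the seed to be a random tree with $k$ vertices. The resulting chain is denoted by $(T_n)_{n\geq k}$, its natural filtration by $(\cF_n)$, and degrees in $T_n$ by $\deg_n$. The letters $c,C$ stand for positive finite constants, which may change from line to line but never depend on a time or on a vertex of $T_n$.

\subsection{Heavy decorated trees}

As in \cite{CDKM15}, a \emph{decorated tree} $\bt=(\tau,\ell)$ is a nonempty finite tree $\tau$ with a positive integer label $\ell(u)$ on each vertex $u$, and its \emph{weight} is $w=\sum_{u}\ell(u)$. We call $\bt$ \emph{heavy} if all its labels are at least $3$. An \emph{embedding} of $\tau$ in a tree $T$ is an injective map on vertices that sends edges to edges. Write $\rf{x}{j}=x(x+1)\cdots(x+j-1)$, and define
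$$ F_{\bt}(T)=\sum_{\phi}\ \prod_{u\in\tau}\rf{\deg_T\phi(u)}{\ell(u)},$$
where $\phi$ runs over the embeddings of $\tau$ in $T$. This number depends only on the isomorphism class of $T$.

\begin{proposition}\label{prop:main}
Let $(T_n)_{n\geq k}$ and $(T'_n)_{n\geq k}$ be two preferential attachment chains such that the isomorphism classes of $T_k$ and $T'_k$ have different laws. There is a heavy decorated tree $\bt$, of weight $w$, such that for all $n\geq k$,
$$ \big|\E[F_{\bt}(T_n)]-\E[F_{\bt}(T'_n)]\big|\geq c\,n^{w/2}
\qquad\text{and}\qquad
\E[F_{\bt}(T_n)^2]+\E[F_{\bt}(T'_n)^2]\leq C\,n^{w}.$$
\end{proposition}

We first deduce the theorem, and prove the proposition in the next three subsections.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Symmetry and the triangle inequality are inherited from $\dTV$. Let $S_1,S_2$ be non-isomorphic, with $3\leq|S_1|\leq|S_2|=k$, and set $T_n=T_n^{(S_1)}$ and $T'_n=T_n^{(S_2)}$.

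The isomorphism classes of $T_k$ and $T'_k=S_2$ have different laws. This is clear if $|S_1|=k$. If $|S_1|<k$, the number of leaves of $T_k$ is not deterministic. Indeed, it equals that of $S_1$ if every new vertex is attached to a leaf, and it is larger if every new vertex is attached to a non-leaf. Both events have positive probability since $|S_1|\geq3$.

Take $\bt$ as in Proposition~\ref{prop:main}, and let $\mu_n,\mu'_n$ be the laws of the isomorphism classes of $T_n,T'_n$. By the Cauchy--Schwarz inequality,
\begin{align*}
c^2n^{w}&\leq\Big(\sum_T F_{\bt}(T)\,|\mu_n(T)-\mu'_n(T)|\Big)^2\\
&\leq \sum_T F_{\bt}(T)^2\big(\mu_n(T)+\mu'_n(T)\big)\cdot\sum_T|\mu_n(T)-\mu'_n(T)|
\ \leq\ Cn^{w}\cdot 2\,\dTV(T_n,T'_n).
\end{align*}
Hence $d(S_1,S_2)\geq c^2/(2C)>0$.
\end{proof}

\subsection{A closed recurrence relation}

The only property of rising factorials needed in this subsection is
\begin{equation}\label{eq:rising}
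x\,\rf{x+1}{j}=\rf{x}{j+1}=(x+j)\,\rf{x}{j}.
\end{equation}
Let $z_1,\dots,z_r$ be distinct vertices of $T_n$, and let $j_1,\dots,j_r$ be positive integers. The new leaf is attached to $z_i$ with probability $\deg_n z_i/(2n-2)$. By \eqref{eq:rising}, this multiplies the $i$th factor in the product below by $1+j_i/\deg_n z_i$, and the other factors do not change. Thus
\begin{equation}\label{eq:fixed}
\E\Big[\prod_{i=1}^r\rf{\deg_{n+1}z_i}{j_i}\ \Big|\ \cF_n\Big]
=\Big(1+\frac{j_1+\dots+j_r}{2n-2}\Big)\prod_{i=1}^r\rf{\deg_{n}z_i}{j_i}.
\end{equation}

If $|\tau|\geq2$ and $x$ is a leaf of $\tau$, let $\bt^x$ be the decorated tree obtained by deleting $x$ and adding $1$ to the label of its neighbour. \emph{If $\bt$ is heavy, then so is $\bt^x$.}

\begin{lemma}\label{lem:rec}
Let $\bt$ be a decorated tree of weight $w$. If $|\tau|\geq2$, then for all $n\geq k$,
\begin{equation}\label{eq:rec}
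\E\big[F_{\bt}(T_{n+1})\mid\cF_n\big]=\Big(1+\frac{w}{2n-2}\Big)F_{\bt}(T_n)
+\sum_{x\text{ leaf of }\tau}\frac{\ell(x)!}{2n-2}\,F_{\bt^x}(T_n).
\end{equation}
If $|\tau|=1$, the same holds with the last sum replaced by the constant $w!$.
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, the embeddings that avoid the new vertex give the first term. If $|\tau|=1$, there is exactly one other embedding, and it contributes $\rf{1}{w}=w!$.

Let $|\tau|\geq2$. A vertex $x$ of $\tau$ that is sent to the new vertex must be a leaf. Fix such a leaf $x$, with neighbour $y$. The embeddings that send $x$ to the new vertex correspond bijectively, by restriction, to the embeddings $\psi$ of $\tau\setminus\{x\}$ in $T_n$ for which the new vertex is attached to $\psi(y)$. For a given $\psi$, this happens with probability $\deg_n\psi(y)/(2n-2)$. The expected contribution of $\psi$ is therefore
$$ \frac{\deg_n\psi(y)}{2n-2}\cdot\rf{1}{\ell(x)}\cdot\rf{\deg_n\psi(y)+1}{\ell(y)}\prod_{u\neq x,y}\rf{\deg_n\psi(u)}{\ell(u)},$$
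which by \eqref{eq:rising} equals
$$ \frac{\ell(x)!}{2n-2}\cdot\rf{\deg_n\psi(y)}{\ell(y)+1}\prod_{u\neq x,y}\rf{\deg_n\psi(u)}{\ell(u)}.$$
Summing over $\psi$ and $x$ gives \eqref{eq:rec}.
\end{proof}

\subsection{The moment estimate}

For fixed $p\geq1$ we have $\log(1+\frac{p}{2j-2})=\frac{p}{2j}+O(j^{-2})$. Hence, uniformly in $2\leq m\leq n$,
\begin{equation}\label{eq:prod}
c\,\Big(\frac nm\Big)^{p/2}\leq\prod_{j=m}^{n-1}\Big(1+\frac{p}{2j-2}\Big)\leq C\,\Big(\frac nm\Big)^{p/2}.
\end{equation}

\begin{lemma}\label{lem:moment}
If $\bt$ is heavy and has weight $w$, then $\E[F_{\bt}(T_n)^2]\leq Cn^{w}$ for all $n\geq k$.
\end{lemma}

\begin{proof}
Let $v_1,v_2,\dots$ be the vertices in order of arrival, the seed being listed first, and set $Q_n=\sum_{i\leq n}(\deg_n v_i)^3$. We bound the sum over embeddings by the sum over all maps from $\tau$ to $T_n$. Since $\rf{x}{j}\leq j!\,x^j$ for $x\geq1$, and since every label is at least $3$,
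\begin{equation}\label{eq:crude}
F_{\bt}(T_n)\leq C\prod_{u\in\tau}\sum_{i\leq n}(\deg_n v_i)^{\ell(u)}
\leq C\prod_{u\in\tau}Q_n^{\ell(u)/3}=C\,Q_n^{w/3}.
\end{equation}
Put $p=2w$. At time $\max(i,k)$, the vertex $v_i$ has degree at most $k$. Iterating \eqref{eq:fixed} with $r=1$ from that time on, and using \eqref{eq:prod}, we get
$$\E\big[(\deg_n v_i)^p\big]\leq\E\big[\rf{\deg_n v_i}{p}\big]\leq C\,(n/i)^{p/2},\qquad 1\leq i\leq n.$$
Minkowski's inequality in $L^{p/3}$ now yields
$$\|Q_n\|_{p/3}\leq C\sum_{i\leq n}(n/i)^{3/2}\leq C\,n^{3/2}.$$
By \eqref{eq:crude}, $\E[F_{\bt}(T_n)^2]\leq C\,\E[Q_n^{p/3}]\leq C\,n^{p/2}=C\,n^w$.
\end{proof}

\subsection{Choosing the observable}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Set $\Delta_{\bt}(n)=\E[F_{\bt}(T_n)]-\E[F_{\bt}(T'_n)]$, and say that $\bt$ \emph{separates} if $\Delta_{\bt}(n)\neq0$ for some $n\geq k$.

Some heavy decorated tree separates. Indeed, take a tree $S$ with $k$ vertices such that $\PP(T_k\simeq S)\neq\PP(T'_k\simeq S)$, and let $\bt$ be $S$ with all labels equal to $3$. An embedding between two trees of the same size is an isomorphism. So $F_{\bt}(T)=F_{\bt}(S)\mathbf{1}_{\{T\simeq S\}}$ whenever $|T|=k$, with $F_{\bt}(S)>0$, and therefore $\Delta_{\bt}(k)\neq0$.

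Now let $\bt$ be a heavy separating decorated tree with as few vertices as possible. Take expectations in Lemma~\ref{lem:rec} for both chains, and subtract. If $|\tau|=1$, the constants $w!$ cancel. If $|\tau|\geq2$, each $\bt^x$ is heavy and has fewer vertices, so $\Delta_{\bt^x}$ vanishes identically. In both cases $\Delta_{\bt}(n+1)=(1+\frac{w}{2n-2})\Delta_{\bt}(n)$, that is,
$$\Delta_{\bt}(n)=\Delta_{\bt}(k)\prod_{j=k}^{n-1}\Big(1+\frac{w}{2j-2}\Big),\qquad n\geq k.$$
As $\bt$ separates, $\Delta_{\bt}(k)\neq0$. The first bound of the proposition follows from \eqref{eq:prod}, and the second is Lemma~\ref{lem:moment}.
\end{proof}

\section{Extensions}\label{sec:ext}

In both models below, every vertex has a positive probability of receiving the new leaf, and the transition kernel does not depend on the seed. The proof of Theorem~\ref{thm:metric} therefore applies once we have Proposition~\ref{prop:main}, with $n^{w/2}$ and $n^w$ replaced by a suitable power of $n$ and its square.

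\subsection{Affine attachment}

Fix $\delta>-1$, and attach the new leaf to $v$ with probability $(\deg_n v+\delta)/Z_n$, where $Z_n=(2+\delta)n-2$. Theorem~\ref{thm:metric} for this model was conjectured in \cite{CDKM15} and proved in \cite{MM20}.

In Section~\ref{sec:influence}, replace $\deg$ by $\deg+\delta$ and $2n-2$ by $Z_n$. Since \eqref{eq:rising} holds for real $x$, identity \eqref{eq:fixed} and Lemma~\ref{lem:rec} keep their proofs, each factorial $j!$ in the lemma becoming $\rf{1+\delta}{j}$. The exponent in \eqref{eq:prod} becomes $p/(2+\delta)$.

Fix an integer $b>2+\delta$, and call $\bt$ heavy if all its labels are at least $b$. Put $Q_n=\sum_{i\leq n}(\deg_n v_i+\delta)^b$. As $\rf{x}{j}\leq Cx^j$ for $x\geq1+\delta$, the proof of Lemma~\ref{lem:moment} gives
$$F_{\bt}(T_n)\leq C\,Q_n^{w/b}\qquad\text{and}\qquad \|Q_n\|_{2w/b}\leq C\sum_{i\leq n}(n/i)^{b/(2+\delta)}\leq C\,n^{b/(2+\delta)}.$$
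So $\E[F_{\bt}(T_n)^2]\leq Cn^{2w/(2+\delta)}$. The seed decorated with labels $b$ still separates, and a heavy separating tree with fewest vertices satisfies $|\Delta_{\bt}(n)|\geq c\,n^{w/(2+\delta)}$, as required.

\subsection{Uniform attachment}

Now attach the new leaf to a uniform vertex of $T_n$. Theorem~\ref{thm:metric} for this model is the main result of \cite{BEMR17}, from which we take the idea of replacing degrees by component sizes. For an embedding $\phi$ of $\tau$ in $T$, let $s_\phi(u)$ be the size of the component of $\phi(u)$ once the edges of $\phi(\tau)$ are removed from $T$. Set
$$G_{\bt}(T)=\sum_\phi\prod_{u\in\tau}\rf{s_\phi(u)}{\ell(u)},$$
and call $\bt$ heavy if all its labels are at least $2$. If $|\tau|=1$, then $G_{\bt}(T_n)=n\rf{n}{w}$ does not depend on the seed, so we may assume that $|\tau|\geq2$.

A component of size $s$ receives the new leaf with probability $s/n$. An embedding that sends a leaf $x$ to the new vertex has $s_\phi(x)=1$, and its other components are those of its restriction to $\tau\setminus\{x\}$ in $T_n$. The proof of Lemma~\ref{lem:rec} thus gives
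$$\E\big[G_{\bt}(T_{n+1})\mid\cF_n\big]=\Big(1+\frac wn\Big)G_{\bt}(T_n)+\sum_{x\text{ leaf of }\tau}\frac{\ell(x)!}{n}\,G_{\bt-x}(T_n),$$
where $\bt-x$ is obtained by deleting $x$ and keeping the other labels. As before, some heavy tree separates, and one with fewest vertices satisfies $|\Delta_{\bt}(n)|\geq c\,n^w$.

For the second moment, root $T_n$ at $v_1$, and let $h_n(v)$ be the number of descendants of $v$, including $v$. It increases by one with probability $h_n(v)/n$, and $h_{\max(i,k)}(v_i)\leq k$. The computation of Lemma~\ref{lem:moment} gives $\E[h_n(v_i)^{2w}]\leq C(n/i)^{2w}$. Hence $Q_n=\sum_{i\leq n}h_n(v_i)^2$ satisfies $\|Q_n\|_w\leq Cn^2$. Note also that $Q_n\geq h_n(v_1)^2=n^2$.

Given $\phi$, let $u_0$ be the vertex of $\tau$ whose image is closest to the root. For $u\neq u_0$, the edge from $\phi(u)$ to its parent lies in $\phi(\tau)$, so $s_\phi(u)\leq h_n(\phi(u))$. Moreover $\phi(u_0)$ is the parent of the image of any neighbour of $u_0$, so it is determined by $u_0$ and the other values of $\phi$. It follows that
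$$G_{\bt}(T_n)\leq C\sum_{u_0\in\tau}n^{\ell(u_0)}\prod_{u\neq u_0}\sum_{i\leq n}h_n(v_i)^{\ell(u)}\leq C\,Q_n^{w/2}.$$
Thus $\E[G_{\bt}(T_n)^2]\leq Cn^{2w}$, which completes the proof for this model.

\end{document}
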